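\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newcommand{\C}{\mathcal C}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\ot}{\otimes}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\into}{\hookrightarrow}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\coker}{coker}

\title{\bf Automatic Rigidity and Antipodes\\ for Finitely Many Sectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

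\begin{document}
\maketitle

\begin{abstract}
A closed abelian monoidal category of finite length, with finitely many simple objects and a semisimple unit, is rigid as soon as every simple object has a non-zero pairing into the unit. No braiding, pivotal structure, unitarity, semisimplicity of the category or exactness of the product is assumed. In particular every finite semisimple weakly rigid category is rigid, which answers a question of Etingof and Penneys. For finite categories with simple unit the criterion holds for each simple object separately. As a consequence, the fusion rules alone decide whether a semisimple weak bialgebra has an antipode, and whether a solution of the pentagon equation comes from a weak Hopf algebra.
\end{abstract}

\section{Introduction}

A quantum field theory with finitely many sectors $p,q,\dots$ supplies fusion multiplicities $N_{pq}^r$ and a solution $F$ of the pentagon equation. B\"ohm and Szlach\'anyi \cite{BS} introduced weak $C^*$-Hopf algebras as coassociative symmetries for such data. They showed that the antipode makes the representation category rigid. In the other direction they built a selfdual weak $C^*$-Hopf algebra from a unitary, multiplicity free solution $F$, postulating a vacuum sector $0$ and a conjugation with
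\begin{equation}\label{based}
N_{pq}^0=\delta_{p\bar q},\qquad N_{r\bar q}^p=N_{pq}^r=N_{\bar pr}^q .
\end{equation}
Their construction also uses the tetrahedral symmetry of $F$. Behind that symmetry lies the condition
\begin{equation}\label{zigzag}
F\big({}^{p\,\bar p\,p}_{\ \ p}\big)_{00}\neq0 ,
\end{equation}
which says that $\bar p$ is a dual of $p$ in the categorical sense. The later reconstruction theorems of Hayashi \cite{Ha} and Ostrik \cite{Os} remove unitarity and allow multiplicities, but they take rigidity as a hypothesis.

Does (\ref{zigzag}) follow from the fusion rules? With infinitely many sectors it does not, crystals being a counterexample. Etingof and Penneys \cite{EP} proved that it does in braided categories of moderate growth. They asked whether the braiding can be dropped for finite semisimple categories, and noted that this is open even under (\ref{based}). Beyond the semisimple case, McRae \cite{McR}, presenting an argument generated by ChatGPT at the prompting of B.~Gui, has recently established rigidity for abelian pivotal braided r-categories of moderate growth with simple unit. This includes the locally finite ones with finitely many simple objects. Both proofs produce $n!$ linearly independent braids, so both depend on the braiding.

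We show that with finitely many sectors no braiding is needed. Instead of (\ref{based}) it suffices to require that
\begin{equation}\label{partner}
\hbox{for each $p$ there is a $q$ with }N_{qp}^0>0 ,
\end{equation}
a condition which is plainly necessary. Both (\ref{based}) and (\ref{zigzag}) then follow from the pentagon equation. Theorem \ref{global} is the general statement. It characterizes rigidity without assuming semisimplicity, exactness of the monoidal product, or a duality functor. It answers the question of \cite{EP}, and for finitely many simple objects it removes the braiding, the pivotal structure and the r-category axiom from the result of \cite{McR}. Theorem \ref{local} drops (\ref{partner}) as well. It identifies the rigid objects of an arbitrary finite category with right exact product and simple unit.

The theorems are stated in Sect.\,2 and proved in Sects.\,3 and 4. The main observation is that a failure of rigidity would give two non-negative matrices with $MN\le NM$ entrywise and $MN\ne NM$. The Perron--Frobenius theorem forbids this when $M$ is strictly positive. A reader interested only in the semisimple case can stop after Proposition \ref{exact}. In Sect.\,5 we return to weak Hopf algebras and replace the antipode axioms by a condition on the simple modules. Sect.\,6 contains examples showing which hypotheses cannot be omitted.

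Several ingredients have precedents. Testing rigidity on the comparison map into an internal Hom is standard, see \cite{BD}. The passage from simple objects to their extensions has a braided forerunner in \cite[Theorem 4.4.1]{CMY}. The counting of projective summands in Sect.\,4 is inspired by \cite{Sk,KMMZ,CSZ}, and the last step there imitates the Kreimer--Takeuchi theorem \cite{KT}. For ordinary finite dimensional bialgebras, results related to Theorems \ref{local} and \ref{antipode} were obtained by other methods in \cite{AMS}.

\section{Partners and Duals}

We suppress associators and unit constraints. A left dual of $X$ is an object $X^*$ with maps $\ev\colon X^*\ot X\to\one$ and $\coev\colon\one\to X\ot X^*$ satisfying the two zigzag identities. Right duals ${}^*X$ are the mirror notion. An object is \emph{rigid} if it has both duals, and tensoring with it is then exact on either side. We use the usual adjunctions \cite[Sect.\,2.10]{EGNO} freely. The length of $X$ is $\ell(X)$, and $[X:S]$ is the multiplicity of a simple object $S$ among its composition factors.

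\begin{defi}
A \emph{closed category of finite rank} is an abelian monoidal category $\C$ such that
\begin{itemize}
\item[(i)] all objects have finite length, and there are finitely many simple objects up to isomorphism;
\item[(ii)] for every object $U$ the functors $-\ot U$ and $U\ot-$ have right adjoints.
\end{itemize}
An object $W$ is a \emph{partner} of $X$ if $\Hom(W\ot X,\one)\neq0$.
\end{defi}

By (ii) the product is additive and right exact in each variable. We call it \emph{exact} if it is exact in each variable. A \emph{finite} category is one equivalent to the finite dimensional modules over a finite dimensional algebra over a field $k$. Right exact linear endofunctors of a finite category have right adjoints. So a finite monoidal category with bilinear right exact product is a closed category of finite rank.

\begin{thm}\label{global}
For a closed category $\C$ of finite rank the following are equivalent.
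\begin{itemize}
\item[(a)] $\C$ is rigid.
\item[(b)] The product is exact and every simple object has a partner.
\item[(c)] The product is exact, $\one$ is semisimple, and for every simple $S$ some $W\ot S$ has a composition factor in common with $\one$.
\item[(d)] $\one$ is semisimple and every simple object has a partner.
\end{itemize}
\end{thm}

When there are enough projectives and the unit is simple, no assumption on the other sectors is needed to decide the rigidity of a given one.

\begin{thm}\label{local}
Let $\C$ be a finite monoidal category over any field, with bilinear right exact product and simple unit. For a simple object $S$ with projective cover $P_S$ the following are equivalent.
\begin{itemize}
\item[(a)] $S$ is rigid.
\item[(b)] $S$ has a partner.
\item[(c)] $\Hom(V\ot P_S\ot W,\one)\ne0$ for some objects $V,W$.
\end{itemize}
An object is rigid if and only if all its composition factors are. The rigid objects form a finite tensor category.
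\end{thm}

Recall from \cite{BD} that a monoidal category is \emph{Grothendieck--Verdier} with dualizing object $K$ if there is an anti-equivalence $X\mapsto X^\vee$ with $\Hom(Y\ot X,K)\cong\Hom(Y,X^\vee)$ naturally. Such a category satisfies (ii), and $\one^\vee\cong K$, $K^\vee\cong\one$. It is an \emph{r-category} if $K=\one$. For semisimple categories this is the same as weak rigidity \cite{EP}.

\begin{coro}\label{GV}
Let $\C$ be an abelian Grothendieck--Verdier category satisfying (i). If it is an r-category, it is rigid if and only if $\one$ is semisimple. For arbitrary $K$ and simple $\one$, it is rigid if and only if $K\ot K\neq0$.
\end{coro}

\begin{proof}
In an r-category $S^\vee$ is a partner of $S$, so the first claim follows from Theorem \ref{global}. Now let $\one$ be simple. Then $K$ is simple, so $X^\vee\ot X\onto K$ for all $X\ne0$. If $K\ot K\neq0$, put $W=(K\ot K)^\vee$. Then
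\[\Hom(W\ot K,\one)\cong\Hom(W\ot K\ot K,K)\ne0 ,\]
so $W\ot S^\vee$ is a partner of any simple $S$, and $\C$ is rigid. Conversely, if $\C$ is rigid then $K^*\ot K\ot K\onto K\neq 0$.
\end{proof}

\section{Two Commuting Matrices}

In this section $\C$ is a closed category of finite rank.

\begin{lem}\label{PF}
Let $M,N$ be real square matrices, $M$ with strictly positive entries. If $MN\le NM$ entrywise, or $MN\ge NM$ entrywise, then $MN=NM$.
\end{lem}

\begin{proof}
Let $u$ and $v$ be the strictly positive left and right Perron--Frobenius eigenvectors of $M$. They have the same eigenvalue, so $u(NM-MN)v=0$.
\end{proof}

By a \emph{lax module functor} we mean a left exact additive functor $H\colon\C\to\C$ with natural maps $j_{W,X}\colon W\ot HX\to H(W\ot X)$ such that
\begin{equation}\label{lax}
j_{\one,X}=\id,\qquad j_{V\ot W,X}=j_{V,W\ot X}\circ(V\ot j_{W,X}).
\end{equation}
The basic example is the right adjoint $H_U$ of $-\ot U$. If $\epsilon_X\colon H_UX\ot U\to X$ is the counit, then $j_{W,X}$ is the adjoint of $W\ot\epsilon_X$. We write $DU=H_U\one$, so that
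\[\Hom(Y,DU)=\Hom(Y\ot U,\one).\]

We need two standard facts about $H_U$. First, if $j_{U,\one}\colon U\ot DU\to H_UU$ is invertible, then $DU$ is a left dual of $U$. Indeed, take $\ev=\epsilon_\one$, and let $\coev$ be the unit $\one\to H_UU$ followed by $j_{U,\one}^{-1}$. The zigzag identity on $U$ holds by construction. It implies that the other zigzag $z\in\End(DU)$ satisfies $\ev\circ(z\ot U)=\ev$, so $z=\id$. Second, if $W$ has a left dual then $j_{W,X}$ is invertible, because it induces the isomorphism
\[\Hom(Y,W\ot H_UX)\cong\Hom(W^*\ot Y\ot U,X)\cong\Hom(Y,H_U(W\ot X)).\]

Call $\C$ \emph{transitive} if $\one$ is simple and there is an object $W_0$ with $[W_0\ot S:T]>0$ for all simple $S,T$. Write $\gr X$ for the direct sum of the composition factors of $X$.

\begin{lem}\label{key}
Let $\C$ be transitive, let $H$ be a lax module functor, and put $Z=H\one$. Then for every $W$ the map $j_{W,\one}\colon W\ot Z\to HW$ is injective, and
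\begin{equation}\label{nodefect}
\ell(W\ot Z)=\ell(\gr W\ot\gr Z).
\end{equation}
\end{lem}

\begin{proof}
Put $\Phi X=\im j_{X,\one}$, so that $\Phi\one=Z$. The additive functor $\Phi$ is a subfunctor of $H$ and a quotient of $-\ot Z$. Hence it preserves both monomorphisms and epimorphisms. It therefore sends a short exact sequence to a complex which is exact at both ends. By induction on length,
\[[\Phi X:T]\ \ge\ \sum_{S'}[X:S']\,[\Phi S':T],\]
where $S'$ runs over the simple objects. By (\ref{lax}) the map $j_{W\ot X,\one}$ factors through the epimorphism $W\ot X\ot Z\onto W\ot\Phi X$. So $\Phi(W\ot X)$ is a quotient of $W\ot\Phi X$.

Define matrices $M_{ST}=[W\ot S:T]$ and $N_{ST}=[\Phi S:T]$, indexed by the simple objects. The two properties of $\Phi$ and the right exactness of $W\ot-$ give
\begin{equation}\label{chain}
(MN)_{ST}\ \le\ [\Phi(W\ot S):T]\ \le\ [W\ot\Phi S:T]\ \le\ (NM)_{ST}.
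\end{equation}
With $W\oplus W_0$ in place of $W$ the matrix $M$ is strictly positive, so equality holds throughout by Lemma \ref{PF}. All four terms are additive under direct sums in $W$. Hence equality holds for $W$ itself.

Now take $S=\one$. The middle equality says that $j_{W,\one}$ is injective. This holds for all $W$, so $\Phi\cong-\ot Z$. The outer equalities then give $\ell(\gr W\ot Z)=\ell(W\ot Z)=\ell(W\ot\gr Z)$ for all $W$, and (\ref{nodefect}) follows.
\end{proof}

\begin{prop}\label{exact}
Suppose that the product is exact, that $\one$ is simple, and that for each simple $S$ there is a $W$ with $[W\ot S:\one]>0$. Then $\C$ is rigid.
\end{prop}

\begin{proof}
By exactness $T$ is a composition factor of $T\ot W\ot S$. Summing the objects $T\ot W$ over all pairs $S,T$ shows that $\C$ is transitive.

Let $H=H_U$. For each $X$ the functor $H(-\ot X)$ is again a lax module functor, so every $j_{W,X}$ is injective by Lemma \ref{key}. Fix any $W$, let $M$ be as above, and put $N'_{ST}=[HS:T]$. Since $H$ is left exact,
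\[(N'M)_{ST}\ =\ [W\ot HS:T]\ \le\ [H(W\ot S):T]\ \le\ (MN')_{ST}.\]
As before, Lemma \ref{PF} forces equality. For $S=\one$ and $W=U$ this says that the injection $j_{U,\one}$ is invertible. Thus every object has a left dual.

For simple $S$ the coevaluation embeds $\one$ in $S\ot S^*$. So the mirror image of the hypothesis holds, and every object has a right dual too.
\end{proof}

To remove exactness we first find a subcategory on which the product is exact, and then show that it is all of $\C$.

\begin{prop}\label{simple}
If $\one$ is simple and every simple object has a partner, then $\C$ is rigid.
\end{prop}

\begin{proof}
For simple $S$ the hypothesis means that $DS\ot S\onto\one$. Hence $T\ot DS\ot S\onto T$, and $\C$ is transitive. Let $\D$ be the full subcategory of subquotients of the objects $DU$. It contains $\one=D\one$, and it is closed under finite direct sums because $DU\oplus DV=D(U\oplus V)$.

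\emph{Step 1: $\D$ is a rigid monoidal subcategory.} By right exactness, the difference
\[\ell(\gr W\ot\gr Y)-\ell(W\ot Y)\]
is non-negative, and it is superadditive on short exact sequences in $Y$. By Lemma \ref{key} it vanishes for $Y=DU$. So it vanishes for all $Y\in\D$ and $W\in\C$. Consequently $-\ot Y$ is exact on $\C$ for $Y\in\D$, and $W\ot-$ is exact on $\D$.

Lemma \ref{key} also gives $DU\ot DV\into H_V(DU)=D(V\ot U)$. Together with the exactness just proved, this shows that $\D$ is closed under products. The category $\D$ satisfies (ii): take the largest subobject lying in $\D$ of the value of the right adjoint in $\C$. Each simple $S\in\D$ has the partner $DS\in\D$. So $\D$ is rigid by Proposition \ref{exact}.

\emph{Step 2: $\D$ contains every simple object $S$.} The right dual ${}^*(DS)$ lies in $\D$, and it is also a right dual in $\C$. Hence $\Hom(S,{}^*(DS))\cong\Hom(DS\ot S,\one)\ne0$.

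\emph{Step 3: $\D$ is closed under extensions.} Let $0\to X'\to X\xrightarrow{\pi}X''\to0$ be exact with $X',X''\in\D$. Put $A={}^*X'$ and $B={}^*X''$. Apply the exact functor $-\ot A$ and push out along $\ev\colon X'\ot A\to\one$. This gives an exact sequence
\[0\to\one\to E\xrightarrow{\ q\ }X''\ot A\to0\]
and a map $\alpha\colon X\ot A\to E$ which extends $\ev$ and satisfies $q\alpha=\pi\ot A$.

Let $Y$ be the pullback of the epimorphism $B\ot q$ along $\coev\ot A\colon A\to B\ot X''\ot A$. The projection $\rho\colon Y\to A$ is an epimorphism. The other projection $Y\to B\ot E$ is adjoint to a map $\beta\colon X''\ot Y\to E$ with $q\beta=X''\ot\rho$. The difference
\[\alpha\circ(X\ot\rho)-\beta\circ(\pi\ot Y)\colon\ X\ot Y\to E\]
is killed by $q$. So it takes values in $\one$ and defines a map $X\to DY$. On $X'\ot Y$ the difference equals $\ev\circ(X'\ot\rho)$. Hence the restriction of $X\to DY$ to $X'\cong DA$ is the map induced by $\rho$, which is injective. Therefore $X$ embeds in $DY\oplus X''$, and $X\in\D$.

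By induction on length, $\D=\C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
(a)$\Rightarrow$(b) is clear.

(b)$\Rightarrow$(c). We only have to show that $\one$ is semisimple. For $A\subset\one$ the map $A\ot(\one/A)\to\one/A$ is injective by exactness. It is also zero, since its composite with $A\ot\one\onto A\ot(\one/A)$ is zero. So $A\ot(\one/A)=0$, and likewise $(\one/A)\ot A=0$. It follows that the factors $\one_1,\dots,\one_n$ of a composition series of $\one$ satisfy $\one_i\ot\one_j=0$ for $i\ne j$ and $\one_i\ot\one_i\cong\one_i$. In particular they are pairwise non-isomorphic. The image of a non-zero map $W\ot\one_i\to\one$ is killed by $-\ot\one_j$ for all $j\neq i$, so it is isomorphic to $\one_i$. Thus every $\one_i$ embeds in $\one$, and $\one$ is semisimple.

For the other two implications write $\one=\bigoplus_i\one_i$ with $\one_i$ simple. The corresponding orthogonal idempotents of $\End(\one)$ give a decomposition $\C=\bigoplus\C_{ij}$ with $\C_{ij}=\one_i\ot\C\ot\one_j$. Each $\C_{ii}$ is a closed category of finite rank with simple unit $\one_i$. Objects rigid in $\C_{ii}$ are rigid in $\C$.

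(c)$\Rightarrow$(d). For a simple $S\in\C_{ij}$ there is a $W\in\C_{ji}$ with $[W\ot S:\one_j]>0$. So every $\C_{jj}$ is rigid by Proposition \ref{exact}, and $(W\ot S)^*\ot W$ is a partner of $S$.

(d)$\Rightarrow$(a). For each non-zero $X\in\C_{ij}$ there is an $X'\in\C_{ji}$ with $X'\ot X\onto\one_j$, obtained from a simple quotient of $X$. This has three consequences:
\begin{itemize}
\item each $\C_{ii}$ is rigid, by Proposition \ref{simple};
\item $\C_{ij}\neq0$ implies $\C_{ji}\neq0$;
\item $X\ot Y\ne0$ for non-zero $X\in\C_{ij}$ and $Y\in\C_{jl}$.
\end{itemize}
Let $H=H_U$ and take non-zero $W\in\C_{ij}$, $W'\in\C_{ji}$. Writing products by juxtaposition, consider the maps induced by $j$:
\[WW'W\,H\one\xrightarrow{\ a\ }WW'\,HW\xrightarrow{\ b\ }W\,H(W'W)\xrightarrow{\ c\ }H(WW'W).\]
The objects $W'W$ and $WW'$ are rigid, so $ba$ and $cb$ are invertible by (\ref{lax}). Hence $b$ is invertible, and so is $a=WW'\ot j_{W,\one}$. The source and target of $j_{W,\one}$ lie in $\one_i\ot\C$. There the functor $WW'\ot-$ is exact and kills no non-zero object. So $j_{W,\one}$ is invertible. By additivity this holds for all $W$, and $U$ has a left dual. The three facts used are mirror symmetric, so right duals exist as well.
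\end{proof}

\section{The Rigid Part of a Finite Category}

In this section $\C$ is as in Theorem \ref{local}. We write $XY$ for $X\ot Y$, $X^n$ for tensor powers, and $nX$ for the direct sum of $n$ copies of $X$. Let $P=\bigoplus_SP_S$, and put
\[t(X)=\dim_{\End(\one)}\Hom(X,\one),\qquad m(X)=t(PXP).\]
Thus $t(X)$ is the largest $a$ with $X\onto a\one$. Both functions are additive on direct sums and subadditive on right exact sequences, and they do not increase on passing to quotients. Since $P\onto\one$, we have $t\le m$.

Call $X$ \emph{null} if $m(X)=0$, or equivalently if $\Hom(VXW,\one)=0$ for all $V,W$. Null objects are closed under quotients, extensions and products with arbitrary objects. The main task is to show that $S$ has a partner when $P_S$ is not null. For this we need a dimension function.

\begin{lem}\label{dim}
There are $\lambda\geq1$, $\eta>0$ and a non-negative function $d$ on objects, additive on direct sums and vanishing exactly on the null objects, with the following properties.
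\begin{itemize}
\item[(1)] $\lambda^{-n}t(P^n)$ is bounded away from $0$ and $\infty$.
\item[(2)] $d(\one)=1$, and $d(PX)=\lambda d(X)$ for all $X$.
\item[(3)] $t(PQ)\ge\eta\, d(Q)$ for every direct summand $Q$ of any $P^n$, $n\ge1$.
\end{itemize}
\end{lem}

\begin{proof}
\emph{Growth.} If $X$ is not null, choose $0\neq\varphi\colon PXP\to\one$. Some $f\colon P\to X$ has $\varphi\circ(P\ot f\ot P)\ne0$, so $m(\coker f)<m(X)$. Iterating, and using projectivity of $P$, we obtain a map $aP\to X$ with $a\le m(X)$ and null cokernel. Therefore
\begin{equation}\label{dense}
t(VXW)\le m(X)\,t(VPW)\qquad\hbox{for all }V,X,W.
\end{equation}
Choose $\kappa$ with $\kappa P\onto P^2$ and put $t_n=t(P^n)$. Then (\ref{dense}) gives $m(XY)\le\kappa\, m(X)m(Y)$ and
\[t_it_j\le t_{i+j}\le t_{i+2}t_{j+1}\le\kappa^3t_it_j\qquad(i,j\ge1).\]
By Fekete's lemma, $\lambda=\lim t_n^{1/n}$ exists and $t_n\le\lambda^n\le\kappa^3t_n$. This proves (1).

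Next, $t_n^2\,m(X)\le m(P^nXP^n)\le t_{2n+3}\,m(X)$. Fix a Banach limit, apply it to the sequence $\lambda^{-2n}m(P^nXP^n)$, and normalize to get a function $d$ with $d(\one)=1$. It is additive on direct sums, it lies between two positive multiples of $m$, and $d(PXP)=\lambda^2d(X)$.

\emph{A stationary element.} Let $\mathfrak A$ be the real Banach space of formal sums $x=\sum x_X[X]$ over the isomorphism classes of non-null indecomposables, with norm $\|x\|=\sum|x_X|\,d(X)$. We order it coefficientwise. Every object has a class in $\mathfrak A$, obtained by discarding its null indecomposable summands. By the estimates above, the monoidal product extends to a continuous associative product on $\mathfrak A$, and $d,m,t$ extend to continuous functionals.

Put $p=\lambda^{-1}[P]$ and $\Theta x=p^2xp^2$. The operator $\Theta$ is positive and preserves $d$. The object $P^2XP^2$ maps onto the projective $m(X)P$, so it contains it as a summand. Hence there is a $c>0$ such that the operator $x\mapsto\Theta x-c\,d(x)p$ is still positive. This is Doeblin's condition. The latter operator has norm $1-c\,d(p)<1$, so $\Theta$ is a strict contraction on $\ker d$. It follows that $\Theta$ has a unique fixed point $R$ with $d(R)=1$, and
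\[\Theta^nx\to d(x)R,\qquad R=\lim p^{4n}\ \ge\ cp .\]

The element $R$ commutes with $p$. So $pR$ is fixed by $\Theta$, and $pR=sR$ with $s\ge0$. From $p^4R=\Theta R=R$ we get $s=1$. Thus $pR=Rp=R$. Also $RxR=\lim\Theta^{2n}x=d(x)R$. Hence $d(px)=d(x)$, which proves (2). Since $R=p^nR\ge cp^{n+1}$, the support of $R$ consists exactly of the non-null indecomposable summands of the $P^n$, $n\geq1$.

\emph{Uniqueness on one side.} Let $\mathfrak E=\{y\in\mathfrak A: py=y\}$. For $y\in\mathfrak E$ we have $p|y|\ge|y|$, and both sides have the same value of $d$. So $|y|\in\mathfrak E$, and $\mathfrak E$ is closed under taking positive parts. The epimorphism $PP_\one\onto P$ splits, so $P^n$ is a summand of $P^nP_\one$ for $n\ge1$. Therefore, if $0\le y\in\mathfrak E$ has $P_\one$ in its support, its support contains that of $R$.

Let $Q$ be as in (3). Then $R[Q]=\lim p^{4n}[Q]$ lies in $\mathfrak E$, and its support is contained in that of $R$. Choose $r\in\mathbb R$ so that $z=R[Q]-rR$ has coefficient $0$ at $P_\one$. For every $n$, the positive part of $R-n|z|$ lies in $\mathfrak E$ and has $P_\one$ in its support. So $R>n|z|$ at each point of the support of $R$. Hence $z=0$, and applying $d$ gives $R[Q]=d(Q)R$. Finally, (\ref{dense}) with $V=\one$ and $W=Q$ gives
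\[d(Q)\,t(R)=t(R[Q])\le m(R)\,t(PQ).\]
Since $t(R)\geq c\,t(p)>0$, this proves (3).
\end{proof}

\begin{lem}\label{peel}
If $P_S$ is not null, then $S$ has a partner.
\end{lem}

\begin{proof}
Suppose that $t(WS)=0$ for all $W$. Starting from $Q_0=P_S$, we construct direct summands $Q_n$ of $P^{2n}P_S$ which map onto $P^{2n}S$ under the natural map.

Given $Q_n$, let $Y$ be the kernel of $Q_n\onto P^{2n}S$. Choose $PQ_n\onto a\one$ with $a=t(PQ_n)$. The composite $PY\to PQ_n\to a\one$ is onto, because its cokernel is a quotient of both $a\one$ and $P^{2n+1}S$. Hence $P^2Y\to P^2Q_n\to aP$ is onto, and it splits. This gives a decomposition $P^2Q_n=aP\oplus Q_{n+1}$ in which $aP$ maps to zero in $P^{2n+2}S$. So $Q_{n+1}$ maps onto $P^{2n+2}S$. By Lemma \ref{dim},
\[d(Q_{n+1})=\lambda^2d(Q_n)-a\lambda\le(\lambda^2-\eta\lambda)\,d(Q_n).\]
Thus $\lambda^{-2n}d(Q_n)\to0$.

On the other hand, $P^{2n}\onto t_{2n}\one$ induces a map $Q_n\to t_{2n}P_S$ whose composite with $t_{2n}P_S\onto t_{2n}S$ is onto. The latter map is a projective cover, so $Q_n\to t_{2n}P_S$ is onto and splits. Hence $d(Q_n)\ge t_{2n}\,d(P_S)$ with $d(P_S)>0$. This contradicts Lemma \ref{dim}(1).
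\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
The implications (a)$\Rightarrow$(b)$\Rightarrow$(c) are clear, and (c)$\Rightarrow$(b) is Lemma \ref{peel}. Let $\B$ be the full subcategory of objects all of whose composition factors have partners. It is a Serre subcategory of $\C$, so it is finite, and it contains $\one$. We must show that it is closed under products and duals and consists exactly of the rigid objects.

First,
\begin{equation}\label{perp}
X\in\B\iff\Hom(E,X)=0\hbox{ for all null }E.
\end{equation}
Indeed, a non-zero image of a null object has a null simple quotient, and such a simple object has no partner. Conversely, if a composition factor $S$ of $X$ has no partner, then $P_S$ is null by Lemma \ref{peel}, and $\Hom(P_S,X)\ne0$.

Let $LX$ be the quotient of $X$ by its largest null subobject. By (\ref{perp}), $L$ is left adjoint to the inclusion of $\B$, and the right adjoints of $-\ot U$ and $U\ot-$ preserve $\B$ for all $U\in\C$. So $L$ inverts the maps $XY\to(LX)Y$ and $XY\to X(LY)$. As in Day's reflection theorem \cite{Day}, the associator descends, the product $L(XY)$ makes $\B$ a closed monoidal category, and $L$ is a strong monoidal functor. Each simple $S\in\B$ has the partner $DS\in\B$ for this product. By Proposition \ref{simple}, $\B$ is rigid for this product.

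We now show that it is the original product. Let $X,Y\in\B$, and let $X^*$ be the left dual of $X$ in $\B$. Let $\ev$ denote the composite $X^*X\to L(X^*X)\to\one$. Let $\pi\colon P_\one\onto\one$ be the projective cover, and lift $P_\one\to\one\to L(XX^*)$ to $\gamma\colon P_\one\to XX^*$. Then
\[(X\ot\ev)\circ(\gamma\ot X)=\pi\ot X\colon\ P_\one X\to X,\]
because the target lies in $\B$ and the two sides agree after applying $L$. Take any $f\colon E\to XY$ with $E$ null. The map $g=(\ev\ot Y)\circ(X^*\ot f)\colon X^*E\to Y$ vanishes by (\ref{perp}). Hence
\[0=(X\ot g)\circ(\gamma\ot E)=\pi\ot f=f\circ(\pi\ot E).\]
As $\pi\ot E$ is onto, $f=0$. So $XY\in\B$, and $\B$ is a rigid monoidal subcategory of $\C$.

Finally, let $X\in\C$ be rigid and $E$ null. Then $\Hom(E,X)\cong\Hom(X^*E,\one)=0$, so $X\in\B$.
\end{proof}

\section{Antipodes and Solutions of the Pentagon Equation}

We use the axioms for weak bialgebras and antipodes in their now standard form \cite{BNS}. Let $A$ be a finite dimensional weak bialgebra, with left and right subalgebras $A^L,A^R$. The category $\Rep A$ of finite dimensional modules has the exact product $\Delta(1)(X\ot_kY)$, and its unit is the trivial module $A^L$. The next result sharpens \cite[Theorem 2.3]{BS}, where rigidity is derived from the antipode.

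\begin{thm}\label{antipode}
A finite dimensional weak bialgebra $A$ over any field has an antipode if and only if every simple module has a partner.

If the trivial module is semisimple, it is equivalent to require that for each simple $S$ some product $W\ot S$ has a composition factor in common with the trivial module. In that case the existence of an antipode depends only on the fusion rules.
\end{thm}

\begin{proof}
By Theorem \ref{global} each condition is equivalent to rigidity of $\Rep A$. An antipode makes $\Rep A$ rigid \cite{BS2}. For the converse we use two results of Schauenburg \cite[Sects.\,5 and 6]{Sch}. The forgetful functor $G$ from $\Rep A$ to $A^L$-bimodules is strong monoidal. Moreover, $A$ has an antipode if and only if the map
\[\beta\colon A\ot_{A^R}A\to\Delta(1)(A\ot_k A),\qquad x\ot y\mapsto x_{(1)}\ot x_{(2)}y,\]
is bijective.

Let $I$ be induction, the left adjoint of $G$. If $X$ is rigid, then $G(X^*)$ is a left dual of $GX$. For a finite dimensional bimodule $M$ we therefore have
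\[\Hom(IM\ot X,Y)\cong\Hom(M,GY\ot_{A^L}G(X^*))\cong\Hom(I(M\ot_{A^L}GX),Y).\]
So the canonical map $I(M\ot_{A^L}GX)\to IM\ot X$ is invertible. When $M$ is the free bimodule $A^L\ot_kA^L$ and $X=A$, this map is $\beta$.
\end{proof}

If $A$ is a $C^*$-algebra and $\Delta$ is a $^*$-map, then the trivial module is semisimple. The antipode is unique and so is automatically compatible with the involution \cite{BNS}. Thus the condition on the fusion rules alone makes $A$ a weak $C^*$-Hopf algebra.

We turn to the reconstruction problem. Consider a finite set of labels containing $0$, and arbitrary multiplicities $N_{pq}^r\in\mathbb Z_{\geq0}$ with $N_{0p}^q=N_{p0}^q=\delta_{pq}$. Let $F$ be an invertible complex solution of the pentagon equation, normalized to be the identity when one of the three fused labels is $0$. These data define a semisimple monoidal category $\C_F$ with simple unit.

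\begin{thm}\label{pentagon}
Let $p$ be a label with $N_{qp}^0>0$ for some $q$. Then this $q=:\bar p$ is unique, the relations
\[N_{ap}^0=N_{pa}^0=\delta_{a\bar p},\qquad N_{ap}^b=N_{b\bar p}^a,\qquad N_{pa}^b=N_{\bar pb}^a\]
hold for all labels $a,b$, and (\ref{zigzag}) holds.

There is a finite dimensional weak Hopf algebra $A$ with $\Rep A\simeq\C_F$ as monoidal categories if and only if (\ref{partner}) holds. One can then take $A=\bigoplus_pM_{n_p}$ with $n_p=\sum_{a,b}N_{ap}^b$. If $F$ is unitary, this $A$ is a weak $C^*$-Hopf algebra.
\end{thm}

\begin{proof}
By Theorem \ref{local} the labels with a partner span a fusion subcategory of $\C_F$. In a fusion category the left and right duals of $p$ are isomorphic and simple. Call this object $\bar p$. The displayed relations are the duality adjunctions in $\C_F$, and (\ref{zigzag}) follows from the zigzag identity.

Condition (\ref{partner}) is necessary by Theorem \ref{antipode}. If it holds, then $\C_F$ is a fusion category. For any fusion category the endomorphisms of the functor $X\mapsto\bigoplus_{a,b}\Hom(b,a\ot X)$ form a weak Hopf algebra whose representation category is the given one \cite{Ha,Os}. Its blocks have the stated sizes, and its coproduct is conjugation by the matrices $F$, as in \cite[Sect.\,4]{BS}. For unitary $F$ this coproduct is a $^*$-map.
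\end{proof}

Unitary fusion categories are spherical, so in the unitary case $A$ is selfdual as a weak Hopf algebra by Pfeiffer's theorem \cite{Pf}. The selfdual symmetry of \cite{BS} therefore exists under the single condition (\ref{partner}).

\section{Examples at the Boundary of the Hypotheses}

\emph{Infinitely many sectors.} The linearized category of $\mathfrak{sl}_2$-crystals is a semisimple r-category with simple unit and the fusion rules of $SU(2)$. It is not rigid \cite{EP}. So finite rank cannot be dropped from Theorem \ref{global}. Unlike in the braided case, it cannot be weakened to moderate growth either.

\emph{A non-semisimple unit.} Take finite dimensional modules over $\Lambda=k[x]/(x^2)$, with the product $\ot_\Lambda$. The only simple object embeds in the unit, so it has a partner. It is not flat, so it is not rigid. Hence exactness cannot be omitted from condition (b) of Theorem \ref{global}, nor semisimplicity of $\one$ from (d). For (c), take representations of the quiver $\bullet\to\bullet$ with the pointwise product. This product is exact, and both simple objects are composition factors of $\one$. But $\one$ is not semisimple, so the category is not rigid.

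\emph{A semisimple unit in Theorem \ref{local}.} Consider the category with two objects $1,2$ and five arrows $\id_1,\id_2,s,r,sr$, where $s\colon1\to2$, $r\colon2\to1$ and $rs=\id_1$. Vector spaces graded by these arrows form a finite semisimple monoidal category under composition. The object $s$ has the partner $r$. It has no left dual, because no product $s\ot Y$ contains $\id_2$. So the criterion for a single sector needs a simple unit.

We have not decided whether axiom (ii) in Theorem \ref{global} can be weakened to right exactness when there are not enough projectives. Nor do we know whether the equivalence of (a) and (b) in Theorem \ref{local} extends to all closed categories of finite rank with simple unit.

\section*{Appendix: Bimodules over a Simple Algebra}

Coulembier, Stroi\'nski and Zorman \cite{CSZ} proved the conjecture of Etingof and Ostrik that a simple algebra $A$ in a finite tensor category is exact. Equivalently, its category of bimodules is rigid. We note that this known result is a special case of Theorem \ref{local}.

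The category of $A$-bimodules is finite, the product $\ot_A$ is right exact, and the unit $A$ is simple. Let $S$ be a simple bimodule and $S^*$ the dual of its underlying object. Then
\[(A\ot S^*\ot A)\ot_AS\ot_A(A\ot A)\ \cong\ A\ot S^*\ot S\ot A\ \onto\ A\ot A\ \onto\ A\]
as bimodules. So every $S$ satisfies condition (c) of Theorem \ref{local}, and all bimodules are rigid.

\begin{thebibliography}{KMMZ}

\bibitem[AMS]{AMS} A. Ardizzoni, C. Menini, P. Saracco, \emph{On the Hopf envelope of finite-dimensional bialgebras}, arXiv:2504.05821.

\bibitem[BD]{BD} M. Boyarchenko, V. Drinfeld, \emph{A duality formalism in the spirit of Grothendieck and Verdier}, Quantum Topol. \textbf{4} (2013).

\bibitem[BNS]{BNS} G. B\"ohm, F. Nill, K. Szlach\'anyi, \emph{Weak Hopf algebras I. Integral theory and $C^*$-structure}, J. Algebra \textbf{221} (1999).

\bibitem[BS]{BS} G. B\"ohm, K. Szlach\'anyi, \emph{A coassociative $C^*$-quantum group with non-integral dimensions}, Lett. Math. Phys. \textbf{38} (1996).

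\bibitem[BS2]{BS2} G. B\"ohm, K. Szlach\'anyi, \emph{Weak Hopf algebras II. Representation theory, dimensions, and the Markov trace}, J. Algebra \textbf{233} (2000).

\bibitem[CMY]{CMY} T. Creutzig, R. McRae, J. Yang, \emph{On ribbon categories for singlet vertex algebras}, Commun. Math. Phys. \textbf{387} (2021).

\bibitem[CSZ]{CSZ} K. Coulembier, M. Stroi\'nski, T. Zorman, \emph{Simple algebras and exact module categories}, arXiv:2501.06629.

\bibitem[Da]{Day} B. Day, \emph{A reflection theorem for closed categories}, J. Pure Appl. Algebra \textbf{2} (1972).

\bibitem[EGNO]{EGNO} P. Etingof, S. Gelaki, D. Nikshych, V. Ostrik, \emph{Tensor Categories}, Amer. Math. Soc., 2015.

\bibitem[EP]{EP} P. Etingof, D. Penneys, \emph{Rigidity of non-negligible objects of moderate growth in braided categories}, arXiv:2412.17681.

\bibitem[Ha]{Ha} T. Hayashi, \emph{A canonical Tannaka duality for finite semisimple tensor categories}, arXiv:math/9904073.

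\bibitem[KMMZ]{KMMZ} T. Kildetoft, M. Mackaay, V. Mazorchuk, J. Zimmermann, \emph{Simple transitive 2-representations of small quotients of Soergel bimodules}, Trans. Amer. Math. Soc. \textbf{371} (2019).

\bibitem[KT]{KT} H. F. Kreimer, M. Takeuchi, \emph{Hopf algebras and Galois extensions of an algebra}, Indiana Univ. Math. J. \textbf{30} (1981).

\bibitem[McR]{McR} R. McRae, \emph{Rigidity for pivotal braided r-categories of moderate growth and applications to vertex operator algebras}, arXiv:2611.17732.

\bibitem[Os]{Os} V. Ostrik, \emph{Module categories, weak Hopf algebras and modular invariants}, Transform. Groups \textbf{8} (2003), arXiv:math/0111139.

\bibitem[Pf]{Pf} H. Pfeiffer, \emph{Finitely semisimple spherical categories and modular categories are self-dual}, arXiv:0806.2903.

\bibitem[Sch]{Sch} P. Schauenburg, \emph{Weak Hopf algebras and quantum groupoids}, arXiv:math/0204180.

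\bibitem[Sk]{Sk} S. Skryabin, \emph{Projectivity and freeness over comodule algebras}, Trans. Amer. Math. Soc. \textbf{359} (2007).

\end{thebibliography}
\end{document}
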